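\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\uu}{\mathbf u}
\newcommand{\kk}{\mathbf k}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\pp}{\mathbf p}

\begin{document}
\title{The Fermi liquid fixed point at small angles and the amplitude sum rule to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, to all orders of perturbation theory, that the static and dynamic limits of the
forward scattering vertex of an isotropic Fermi system in two or three dimensions obey
Landau's relation. The zero sound (ZS), exchange (ZS$'$) and BCS channels are all kept, and
nothing is assumed about which graphs are singular. At temperature $T$ the error is
$O(T^\alpha)$ for every $\alpha<1/2$, even at the angles $|\theta|\lesssim T/E_F$ where the
ZS and ZS$'$ channels interfere. The exponent $1/2$ is optimal in two dimensions. We
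determine the vertex in the interference region and show that the Landau function has no
narrow-angle anomaly. The amplitude sum rule follows, although a truncated one-loop
renormalization group flow had been found to violate it.
\end{abstract}
\maketitle

Fermi liquid theory (FLT) describes the interaction of quasi-particles by two functions of
the angle $\theta$ between their momenta, the Landau function $F$ and the forward scattering
amplitude $A$. Their harmonics are related by $A_l=F_l/(1+F_l)$. If this relation can be
summed at $\theta=0$, the Pauli principle turns it into a constraint on the Landau
parameters, the amplitude sum rule \cite{Landau,Baym}. The classical derivation, however,
treats the vertex irreducible in the zero sound (ZS) channel as a regular function. Mermin
observed that the exchange (ZS$'$) channel makes this vertex singular precisely at
$\theta=0$ \cite{Mermin}. Induced interaction models build the exchange channel into an
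approximate scheme \cite{Babu}.

The renormalization group (RG) \cite{Shankar,CS95} gave a new way to address the problem.
Dupuis and Chitov \cite{DC} identified $F$ with the fixed point of the dynamic limit of the
vertex and recovered Landau's relation for $|\theta|\gtrsim T/E_F$. Their extension to all
orders assumes that the one-loop ZS graph is the only singular term of the flow, and they
left smaller angles open. Dupuis estimated that these angles change the low harmonics by
$O(T/E_F)$ \cite{Dupuis}, which does not settle a sum over all harmonics. Chitov and
S\'en\'echal then solved a truncated one-loop flow with both channels \cite{CS98}. They found
temperature-dependent anomalies of $F$ and $A$ at small angles and concluded that the sum
rule is not valid. More recent RG treatments of nearly forward scattering
\cite{MaLee,Taillat} select the relevant graphs by power counting.

On the rigorous side, Feldman, Salmhofer and Trubowitz showed that overlapping loops improve
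power counting and make the self-energy differentiable \cite{FST}. Salmhofer bounded the
non-ladder part of the vertex uniformly in $T$ at every order \cite{Salmhofer}, and Disertori
and Rivasseau proved convergence in two dimensions above an exponentially small temperature
\cite{DR}. Closest to our subject is the construction by Feldman, Kn\"orrer and Trubowitz of
a two-dimensional Fermi liquid at $T=0$, which controls the direct and crossed particle-hole
ladders and their limits at zero transfer \cite{FKT}. That construction is convergent, but it
needs an asymmetric Fermi curve to suppress the BCS channel. To our knowledge none of these
works establishes the sum rule, or Landau's relation in the thermal window
$|\theta|\lesssim T/E_F$.

In this paper we prove both, at every order in the interaction, for a circular or spherical
Fermi surface. We first bound the contribution of each RG scale to an arbitrary skeleton
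graph. This bound replaces the assumption of Ref.~\cite{DC} and controls the propagator and
the irreducible vertex. We then show that the ZS ladder is H\"older continuous in its external
momenta, although its rungs are singular in the ZS$'$ and BCS channels. Crossing symmetry
carries this property over to the ZS$'$ channel. It gives the vertex at small angles, and
with it the sum rule. Finally we show that the error exponent is optimal and locate the
origin of the anomaly of Ref.~\cite{CS98}. All statements hold order by order; we make no
claim about the convergence of the series.

Our system consists of spin one-half fermions in dimension $d=2$ or $3$, in units where
$\hbar=k_B=K_F=v_F=1$. We write $k=(\omega,\kk)$, $\kk=(1+\xi)\uu$ with $|\uu|=1$, and
$\rho=|i\omega-\xi|$. Loops are summed with
\begin{equation}
\int_k=T\sum_\omega\int\frac{d^dk}{(2\pi)^d}
=N(0)\int d\uu\;T\sum_\omega\int d\xi\,(1+\xi)^{d-1},\qquad \int d\uu=1 .
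\end{equation}
The low-energy action is that of Ref.~\cite{DC}, except that the cut-off is smooth and also
acts on frequencies. The free propagator is
\begin{equation}
C(k)=\frac{\phi(\rho/\Lambda_0)}{i\omega-\xi},\qquad \Lambda_0\le\frac1{20},
\end{equation}
where $\phi$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The quartic
coupling is $\lambda U$. Here $U$ is any antisymmetric smooth function of the wave vectors and
spins, bounded together with its derivatives, and invariant under $O(d)$ and under spin
rotations. The full propagator is $G=C/(1-\Sigma C)$. The self-energy $\Sigma(\omega,\xi)$
includes a shift of the chemical potential which keeps $K_F$ fixed. With
$\bar\Sigma(\xi)=\frac12\sum_\pm\Sigma(\pm\pi T,\xi)$, we impose $\bar\Sigma(0)=0$ and define
\begin{equation}
\frac1z=1-\frac{\Sigma(\pi T,0)}{i\pi T},\qquad \frac vz=1+\bar\Sigma'(0),\qquad
N=\frac{z^2N(0)}{v}.
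\label{zv}
\end{equation}
All these quantities are formal power series in $\lambda$. From here on, a bound written with
$\lesssim$ or $O(\cdot)$ holds for each coefficient. Its constant may depend on the order, on
$U$, $\phi$, $\Lambda_0$ and on the exponents, but not on $T$, the external variables or the
scale indices. Limits are also taken coefficient by coefficient. The temperature and the
parameter $\delta$ below are small.

Let $q=(\Omega,\QQ)$, $k_-=(\omega,\kk-\QQ/2)$ and $k_+=(\omega+\Omega,\kk+\QQ/2)$. We denote
by $\Gamma(k,k';q)$ the one-particle irreducible vertex with incoming legs $k_-,k'_+$ and
outgoing legs $k_+,k'_-$. It is a matrix in the spins of the particle-hole pair, with
eigenvalues $\Gamma^s$ (charge) and $\Gamma^a$ (spin). Its triplet and singlet amplitudes are
$(\Gamma^s+\Gamma^a)/2$ and $(\Gamma^s-3\Gamma^a)/2$. The exchange $X$ of the outgoing spins
multiplies them by $+1$ and $-1$. Antisymmetry reads
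\begin{equation}
\Gamma(k,k';q)=-X\Gamma(\tilde k,\tilde k';q'),\qquad q'=k'-k,
\label{cross}
\end{equation}
with $\tilde k=(\omega,(\kk+\kk'-\QQ)/2)$ and $\tilde k'=(\omega+\Omega,(\kk+\kk'+\QQ)/2)$.
Put $\bar u=(\pi T,\uu)$ and $\cos\theta=\uu\cdot\uu'$. The static and dynamic vertices are
\begin{equation}
A(\theta)=N\Gamma(\bar u,\bar u';0),\qquad
F(\theta)=N\Gamma\big(\bar u,\bar u';(-2\pi T,\mathbf 0)\big).
\end{equation}
At $T>0$ every graph is smooth in the wave vectors, so $A$ is the usual $Q$-limit. For the
$\Omega$-limit $F$ we have taken the smallest nonzero Matsubara transfer.

We regard $A$ and $F$ as convolution operators for the measure $d\uu$. Their eigenvalues
$A_l^{s,a}$, $F_l^{s,a}$ have multiplicity $m_l=1$ ($l\in\mathbb Z$) for $d=2$ and $m_l=2l+1$
($l\ge0$) for $d=3$. In three dimensions the conventional Landau parameter is thus $m_lF_l$.
We also need the multiplication operator $s_q$ and the kernel $\Phi_q$,
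\begin{equation}
s_q(\uu)=\frac{i\Omega}{i\Omega-v\,\uu\cdot\QQ},\qquad
\Phi_q=As_qA+As_qAs_qA+\cdots ,
\end{equation}
with $s_q=0$ whenever $\Omega=0$.

Our results hold for any exponents $0<\alpha<\gamma<1/2$. First, for $|q|+T\le\delta$ and all
$\uu'\ne-\uu$,
\begin{align}
N\Gamma(\bar u,\bar u';q)&=A(\theta)+\Phi_q(\uu,\uu')
+O\big(\delta^\alpha|\uu+\uu'|^{-\gamma}\big),\label{R1}\\
A(\theta)&=\big[F(1+F)^{-1}\big](\theta)+O\big(T^\alpha|\uu+\uu'|^{-\gamma}\big).\label{R2}
\end{align}
These errors are uniform near $\theta=0$. Second, if all four legs lie within a distance
$\delta$ of one point $(0,\uu)$, then
\begin{equation}
N\Gamma(k,k';q)=A(0)+\Phi_q(\uu,\uu)-X\Phi_{q'}(\uu,\uu)+O(\delta^\alpha),
\label{R3}
\end{equation}
whatever the ratios between $q$, $q'$ and $T$. This is the structure anticipated in
Refs.~\cite{Mermin,Babu}. It implies
\begin{equation}
|A(\theta)-A(0)|+|F(\theta)-F(0)|\lesssim(|\theta|+T)^\alpha .
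\label{R4}
\end{equation}
Third, as $T\to0$ the functions $A$ and $F$ converge to fixed point values $A^*$ and $F^*$,
for $\theta\neq\pi$ and in $L^2$, with $A_l^*=F_l^*/(1+F_l^*)$. Moreover
\begin{equation}
\sum_lm_l\left[\frac{F_l^s}{1+F_l^s}+\frac{F_l^a}{1+F_l^a}\right]=O(T^\alpha),\qquad
\sum_lm_l\left[\frac{F_l^{s*}}{1+F_l^{s*}}+\frac{F_l^{a*}}{1+F_l^{a*}}\right]=0 .
\label{R5}
\end{equation}
The second series is the limit of symmetric partial sums for $d=2$, and an Abel sum for $d=3$.

We begin the derivation with two phase space estimates, of the kind introduced in
Ref.~\cite{FST}. Let $\uu_1,\uu_2$ be independent, uniformly distributed directions,
$r_1,r_2\in[0.9,1.1]$ and $\epsilon\le0.1$. For any vector $\pp$, of length $p$,
\begin{align}
\mathrm{Prob}\big(\,\big||\pp+r_1\uu_1|-1\big|\le\epsilon\big)&\lesssim(\epsilon/p)^{1/2},
\label{P1}\\
\mathrm{Prob}\big(\,\big||\pp+r_1\uu_1+r_2\uu_2|-1\big|\le\epsilon\big)&\lesssim
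\epsilon\ln(1/\epsilon).
\label{P2}
\end{align}
The first event confines the cosine of the angle between $\pp$ and $\uu_1$ to an interval of
length $O(\epsilon/p)$, which gives (\ref{P1}). For the second, put
$t=|r_1\uu_1+r_2\uu_2|^2$, $r=|\pp+r_1\uu_1+r_2\uu_2|$, $a_\pm=(r_1\pm r_2)^2$ and
$b_\pm=(r\pm p)^2$. We may take $p>0$. For $d=3$, $t$ is uniform on $[a_-,a_+]$, and at given
$t$, $r^2$ is uniform on an interval of length $4p\sqrt t$. Integration over
$t\in[b_-,b_+]$ shows that the density of $r^2$ is at most $1/(4r_1r_2)$. For $d=2$ both laws
are arcsine laws, and the density of $r^2$ is
\begin{equation}
\frac1{\pi^2}\int_{[a_-,a_+]\cap[b_-,b_+]}
\frac{dt}{\sqrt{(t-a_-)(a_+-t)}\,\sqrt{(t-b_-)(b_+-t)}} .
\end{equation}
If $p\le1/2$, the first square root is bounded below on $[b_-,b_+]$ and the density is bounded.
If $p>1/2$, both intervals have length larger than $1$. Each inverse square root is then at
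most the sum of the inverse square roots of the distances to its two end points. Of the four
resulting integrals, two are at most $\pi$ and two are $O(1+|\ln|a_\pm-b_\pm||)$. Since
$a_\pm-b_\pm$ is a product of two factors of the form $\pm r+\text{const}$, integration over
$|r-1|\le\epsilon$ gives (\ref{P2}).

Next we expand $\Sigma$ and $\Gamma$ in skeleton graphs, whose lines are coefficients of $G$.
The legs of a set $W$ of vertices are its external legs and the lines leaving it. Their number
is even. As there are no self-energy insertions, it is at least four, unless $W$ is the whole
of a self-energy graph. This has three consequences, where a cut means the set of lines
joining some $W$ to its complement.

(a) Every cut of a self-energy graph has at least three lines. Every cut of a vertex graph has
at least two, and a two-line cut splits the external legs into two pairs. It then carries the
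wave vector $\QQ$, $\kk'-\kk$ or $\kk+\kk'$, corresponding to the ZS, ZS$'$ or BCS channel.

(b) No graph has two-line cuts in two different channels. Such cuts would divide the vertices
into four sets with one external leg each. At least three lines would leave each set, which
requires six lines, whereas the two cuts contain at most four.

(c) The lines of a vertex graph form two disjoint spanning trees $\mathcal T_1,\mathcal T_2$.
Indeed a graph with $V$ vertices has $2V-2$ lines, and each nonempty $W$ spans at most
$2|W|-2$. By the theorem of Nash-Williams \cite{NW}, a multigraph with the latter property is
a union of two forests, and counting lines shows that both are spanning trees. The same holds
for a self-energy graph after any one line is removed.

We now introduce the RG scales $\Lambda_j=2^{-j}\Lambda_0$, $0\le j\le J$, where
$\pi T/2<\Lambda_J\le\pi T$. The functions
$\chi_j=\phi(\rho/2\Lambda_j)-\phi(\rho/\Lambda_j)$ are supported in
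$\Lambda_j/2\le\rho\le2\Lambda_j$, and $G=\sum_j\chi_jG$ at Matsubara frequencies. Each line
$\ell$ thus acquires an index $j_\ell$. Let $S_j=\{|\omega|,|\xi|\le2\Lambda_j\}$ and
$h_j=\Lambda_j^{-1}1_{S_j}$, and consider the loop integral
$\mathcal I=\int\prod_\ell h_{j_\ell}(k_\ell)$. We allow arbitrary real frequencies and wave
vectors to enter at the vertices, and the loop frequencies to run over shifted copies of
$2\pi T\mathbb Z$. Because $4\Lambda_j>2\pi T$, such a lattice has a number of order
$\Lambda_j/T$ of points in $[-2\Lambda_j,2\Lambda_j]$. Hence $\int h_j^2\lesssim1$ and
$\int h_j\lesssim\Lambda_j$. If $j$ is the largest index in the graph, we claim that
\begin{align}
\mathcal I&\lesssim(1+j)^{1/2}\min(1,\Lambda_j/p)^{1/2}&&\text{(vertex)},\label{I4}\\
\mathcal I&\lesssim(1+j)^{1/2}\Lambda_j\,\Lambda_{j'}^{1/2}&&\text{(self-energy)}.\label{I2}
\end{align}
In (\ref{I4}), $p$ is the minimum of $1$ and of the lengths of the wave vectors carried by
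two-line cuts. In (\ref{I2}), $j'$ is the largest index left after removing one line $\ell_0$
of index $j$, with $j'=0$ if no line is left.

To prove (\ref{I4}) we use (c) and the Cauchy--Schwarz inequality:
\begin{equation}
\mathcal I^2\le\mathcal I_1\mathcal I_2,\qquad
\mathcal I_i=\int\prod_{\ell\in\mathcal T_i}h_{j_\ell}^2(k_\ell)
\prod_{\ell\notin\mathcal T_i}1_{S_{j_\ell}}(k_\ell).
\end{equation}
The complement of a spanning tree is a set of loop variables, so in $\mathcal I_1$ we may
integrate independently over the $k_\ell$ with $\ell\in\mathcal T_1$. Up to a bounded factor,
$\mathcal I_1$ is then the probability that all lines of $\mathcal T_2$ fall in their shells
when those of $\mathcal T_1$ are drawn uniformly from theirs. The same holds for
$\mathcal I_2$ with the trees exchanged, and therefore $\mathcal I\lesssim1$.

Let $\ell$ have index $j$, say $\ell\in\mathcal T_2$. Removing it from $\mathcal T_2$ defines
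a cut whose other lines all belong to $\mathcal T_1$, and $k_\ell$ is a signed sum of their
momenta plus a fixed vector. If there are at least two such lines, we condition on everything
except two of their directions, and (\ref{P2}) gives $\mathcal I_1\lesssim(1+j)\Lambda_j$. If
there is only one, of index $i\le j$, the frequency constraint and (\ref{P1}) give
$\mathcal I_1\lesssim(\Lambda_j/\Lambda_i)(\Lambda_j/p)^{1/2}$. The same cut gives
$\mathcal I_2\lesssim(\Lambda_i/p)^{1/2}$, so that
$\mathcal I_1\mathcal I_2\lesssim\Lambda_j/p$. This proves (\ref{I4}).

For (\ref{I2}), we split the lines other than $\ell_0$ into two trees and include the factor
$h_j(k_{\ell_0})$ in both $\mathcal I_1$ and $\mathcal I_2$. In each of them $k_{\ell_0}$ is
one more independent variable, of total weight $O(\Lambda_j)$. We apply the preceding argument
to a tree line of index $j'$. By (a) its cut has at least two other lines, so (\ref{P2})
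applies and gives (\ref{I2}).

These bounds control the propagator. We show by induction on the order $n$ that $\Sigma_n$
extends to real $\omega$ as a rotation invariant function with bounded $C^{1+\gamma}$ norm.
Suppose this holds for $m<n$. The condition $\bar\Sigma(0)=0$ gives
$\Sigma_m(0,0)=O(T^{1+\gamma})$, hence $|\Sigma_m|\lesssim\rho$ for $\rho\ge\Lambda_J/2$. From
$G=C+C\Sigma C+\cdots$, the function $\chi_jG_m$, its gradient and the $\gamma$-H\"older
seminorm of its gradient are $O(\Lambda_j^{-1})$, $O(\Lambda_j^{-2})$ and
$O(\Lambda_j^{-2-\gamma})$.

Up to a constant, $\Sigma_n$ is a sum of skeleton graphs with such lines. For each assignment
of indices we route the external momentum through a spanning tree that avoids $\ell_0$. This
defines the extension to real $\omega$. A derivative then costs at most $\Lambda_{j'}^{-1}$. A
difference with step $\eta$, taken one factor at a time, costs at most
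$(|\eta|/\Lambda_{j'})^\gamma$ and shifts some of the lines. Such shifts only change the
momenta entering at the vertices, so (\ref{I2}) still applies. The $C^{1+\gamma}$ norm of the
term is therefore
\[
O\big((1+j)^{1/2}\Lambda_j\Lambda_{j'}^{-1/2-\gamma}\big)
=O\big((1+j)^{1/2}\Lambda_j^{1/2-\gamma}\big).
\]
The number of assignments with largest index $j$ grows like a power of $j$, so the sum over
scales is bounded. The constant fixed by $\bar\Sigma(0)=0$ is then bounded too, which
completes the induction. Taylor's formula and (\ref{zv}) now give, for $\rho\ge\Lambda_J/2$,
\begin{equation}
G=g+R,\qquad g=\frac{z}{i\omega-v\xi},\qquad |R|+\rho|\nabla R|\lesssim\rho^{\gamma-1}.
\label{G}
\end{equation}

We turn to the vertex. Let $L$ be the sum of the graphs with a two-line ZS cut, $I=\Gamma-L$,
and $D$ the sum of the graphs with no two-line cut in either particle-hole channel. Property
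(b), Eq.~(\ref{cross}) and the Bethe--Salpeter equation give the exact relations
\begin{align}
I(k,k';q)&=D(k,k';q)-XL(\tilde k,\tilde k';q'),\label{parquet}\\
L(k,k';q)&=\sum_{m\ge1}\int_{k_1}\!\cdots\!\int_{k_m}\,
\prod_{i=1}^mG(k_{i-})G(k_{i+})\prod_{i=0}^mI(k_i,k_{i+1};q),\label{BS}
\end{align}
where $k_0=k$ and $k_{m+1}=k'$. We extend $I$ and $D$ to real frequencies by routing the
external momenta through a spanning tree. By (\ref{I4}), the part $I_j$ of $I$ with largest
index $j$ satisfies
\begin{equation}
|I_j|+\Lambda_j|\nabla I_j|\lesssim(1+j)^M\min(1,\Lambda_j/p)^{1/2},\qquad
p=\min(1,|\kk-\kk'|,|\kk+\kk'|),
\label{flow}
\end{equation}
where $M$ depends on the order. Thus the flow of $I$ dies out below the scale $p$, uniformly
in $q$ and $T$. Fix $\alpha'$ with $\alpha<\alpha'<\gamma$. For every $\epsilon>0$ and any two
values $\zeta_1,\zeta_2$ of $(k,k',q)$,
\begin{equation}
|I|\lesssim p^{-\epsilon},\qquad
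|I(\zeta_1)-I(\zeta_2)|\lesssim|\zeta_1-\zeta_2|^{\alpha'}p^{-\gamma},
\label{rung}
\end{equation}
where in the second bound $p$ is the smaller of its two values. The first bound follows by
summing (\ref{flow}). If $\eta=|\zeta_1-\zeta_2|\le p/4$, we apply (\ref{flow}) along the
segment and bound the difference by
$\sum_j(1+j)^M(\eta/\Lambda_j)^{\alpha'}(\Lambda_j/p)^\gamma$. If $\eta>p/4$, we use the first
bound with $\epsilon=\gamma-\alpha'$. The function $D$ obeys (\ref{flow}) and (\ref{rung})
with $p=\min(1,|\kk+\kk'|)$.

Consider now one ZS bubble at a fixed direction $\uu$. For a function $f$ on the square
$|\omega|,|\xi|\le1/2$, let $\|f\|_a$ be its supremum plus its $a$-H\"older seminorm, and set
\begin{equation}
B_q[f]=N(0)\,T\sum_\omega\int d\xi\,(1+\xi)^{d-1}G(k_-)G(k_+)f,\qquad
\Delta_q[f]=Ns_q(\uu)f(\pi T,0).
\end{equation}
We need Landau's decomposition of the bubble with an error bound. For $0<a\le\gamma$ and
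$|q|+T\le\delta\le1/10$, uniformly in $\uu$,
\begin{equation}
|B_q[f]|\lesssim\|f\|_a,\qquad
|(B_q-B_0-\Delta_q)[f]|\lesssim\delta^a\ln(1/\delta)\,\|f\|_a .
\label{bubble}
\end{equation}
To prove this, let $\xi_\pm,\rho_\pm$ refer to $k_\pm$, put $x=\xi_+-\xi_-$, and let $n_F$ be
the Fermi function. The frequency sum for the pole part is
\begin{equation}
T\sum_\omega g(k_-)g(k_+)=z^2\frac{vx}{i\Omega-vx}\int_0^1dt\,
\big[-n_F'\big(v(\xi_-+tx)\big)\big],
\end{equation}
where the fraction equals $-1$ if $\Omega=0$. On $|\xi|\le1/2$ we have
$x=\uu\cdot\QQ\,[1+O(Q^2)]$ and $\partial_\xi\xi_\pm=1+O(Q^2)$. The fraction is therefore
$s_q-1+O(Q^2)$, and
\begin{equation}
N(0)\,T\sum_\omega\int_{-1/2}^{1/2}d\xi\,g(k_-)g(k_+)=N(s_q-1)+O(\delta^2).
\label{pole}
\end{equation}
This is uniform for complex $v$ with $|v-1|\le1/4$. By Cauchy's formula it holds for each
power of $\lambda$.

For the remainder, take $\|f\|_a=1$ and put $\tilde f=(1+\xi)^{d-1}f$. Let $f_q$ be the value
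of $\tilde f$ at the point $\omega=0$, $\xi_-=0$, so that $f_q=f(\pi T,0)+O(\delta^a)$. We
must sum
\[
H_q=G(k_-)G(k_+)\tilde f-g(k_-)g(k_+)f_q
\]
over the strip $|\xi|\le1/2$. By (\ref{G}),
$|H_q|\lesssim(\rho_-^a+\rho_+^a)/(\rho_-\rho_+)\lesssim\rho_-^{a-2}+\rho_+^{a-2}$, and
$H_q=O(\omega^{-2})$ at large $\omega$. Over fermionic frequencies,
\begin{equation}
T\sum_{|\omega|\le r}\int d\xi\,\rho^{a-2}\lesssim
T\sum_{|\omega|\le r}|\omega|^{a-1}\lesssim r^a .
\label{small}
\end{equation}
Hence $H_q$ has a bounded sum, and the region $\rho\le4\delta$ contributes $O(\delta^a)$ to
the sums of both $H_q$ and $H_0$. In the region $\rho>4\delta$, replacing $f_q$ by $f_0$ costs
$O(\delta^a\ln(1/\delta))$. After this replacement (\ref{G}) bounds the gradient of $H_q$ with
respect to $q$ by $O(\rho^{a-3})$, so $H_q-H_0$ contributes $O(\delta\cdot\delta^{a-1})$.
Together with (\ref{pole}) this proves (\ref{bubble}).

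We can now sum the ladder (\ref{BS}). In its $m$th term, fix the directions
$\uu_0,\dots,\uu_{m+1}$. For $|\xi|,|\xi'|\le1/2$ we have
$|\kk\pm\kk'|\ge\frac12|\uu\times\uu'|$. By (\ref{rung}), the product $f$ of the rungs, as a
function of $q$ and of all the $(\omega_i,\xi_i)$, satisfies
\begin{equation}
\|f\|_{\alpha'}\lesssim w=\prod_{i=0}^m|\uu_i\times\uu_{i+1}|^{-\gamma},\qquad
\sup_{\uu_0,\uu_{m+1}}\int d\uu_1\cdots d\uu_m\,w<\infty .
\label{w}
\end{equation}
The second statement is what gives access to $\theta=0$. Since $\gamma<1/2$, each factor of $w$
is square integrable. The integral over $\uu_1$ is therefore bounded by the Cauchy--Schwarz
inequality even when the singularities of its two factors coincide. Each remaining integral
involves a single factor.

A double difference of $f$, with steps $\eta$ and $\eta'$ in two different variables, is at
most
\begin{equation}
2\|f\|_b\min(|\eta|,|\eta'|)^b\le2\|f\|_b\,|\eta|^a|\eta'|^{b-a},\qquad 0<a<b .
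\label{dd}
\end{equation}
Consequently a linear functional bounded by $c\|\cdot\|_a$, applied in one variable, leaves a
function of the other variables whose norm $\|\cdot\|_{b-a}$ is $O(c\|f\|_b)$. Choose
$\epsilon>0$ with $\alpha+(m+1)\epsilon<\alpha'$. The functionals $B_q$, $B_0$ and $\Delta_q$
are bounded with $a=\epsilon$, so we can apply $m$ of them in succession. With (\ref{w}), this
shows that $L$ is bounded.

A change of $k$ by $\eta$ affects only the first rung. By (\ref{rung}) and the argument of
(\ref{dd}), it changes $f$ by $O(|\eta|^\alpha)$ in the norm $\|\cdot\|_{\alpha'-\alpha}$,
times the sum of the old and new weights $w$. The same holds for $k'$. Hence, for
$|q|+T\le1/10$ and for $k,k'$ and the shifted points in the region $|\omega|,|\xi|\le1/2$,
\begin{equation}
|L|\lesssim1,\qquad
|L(k+\eta,k'+\eta';q)-L(k,k';q)|\lesssim(|\eta|+|\eta'|)^\alpha ,
\label{LH}
\end{equation}
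with no restriction on the angles.

For the dependence on $q$, we first set $q=0$ in the rungs. This difference is a functional of
size $O(\delta^\alpha)$ with $a=\alpha$. We then replace each $B_q$ in turn by
$B_0+\Delta_q$, using (\ref{bubble}) with $a=\alpha+\epsilon$ for that bubble and with
$a=\epsilon$ for the others. After the angular integrations the total error is
$O(\delta^\alpha)$. Now expand the product of the $B_0+\Delta_q$. The terms without
$\Delta_q$ sum to $L$ at $q=0$. In the other terms each $\Delta_q$ pins its variable at
$\bar u_i$, and the chains between consecutive pinned or external points sum to the full
vertex at $q=0$, which is $A/N$. Therefore, uniformly in $\uu$ and $\uu'$,
\begin{equation}
NL(\bar u,\bar u';q)=NL(\bar u,\bar u';0)+\Phi_q(\uu,\uu')+O(\delta^\alpha).
\label{Lq}
\end{equation}

Equation (\ref{R1}) follows from (\ref{Lq}) once we know that
$I(\bar u,\bar u';q)-I(\bar u,\bar u';0)=O(\delta^\alpha|\uu+\uu'|^{-\gamma})$. For
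$|\uu-\uu'|\ge1/20$ this is contained in (\ref{rung}). For smaller angles we use
(\ref{parquet}). There $D$ is H\"older continuous. In the crossed ladder the transfer
$q'=(0,\uu'-\uu)$ does not depend on $q$, while $\tilde k$ and $\tilde k'$ move by $O(\delta)$,
so (\ref{LH}) applies. This proves (\ref{R1}). The same division of angles gives
$|A|+|F|\lesssim|\uu+\uu'|^{-\gamma}$, so $A$ and $F$ are bounded in $L^2$.

For $q=(-2\pi T,\mathbf 0)$ we have $s_q=1$, and (\ref{R1}) becomes
$F=A(1-A)^{-1}+\mathcal E$ with $|\mathcal E|\lesssim T^\alpha|\uu+\uu'|^{-\gamma}$.
Equivalently,
\begin{equation}
F(1+F)^{-1}-A=(1+F)^{-1}\mathcal E\,(1-A).
\end{equation}
The right side is $\mathcal E$ plus convolutions of $\mathcal E$ with functions bounded in
$L^2$. These convolutions are $O(T^\alpha)$ at every angle, which proves (\ref{R2}).

To obtain (\ref{R3}), write $\Gamma=D+L(k,k';q)-XL(\tilde k,\tilde k';q')$. By (\ref{rung}) for
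$D$ and by (\ref{LH}), we may move $k,k',\tilde k,\tilde k'$ to $\bar u$ and set $q=0$ in $D$,
with an error $O(\delta^\alpha)$. We then apply (\ref{Lq}) to both ladders. The terms
independent of $q$ and $q'$ add up to
\begin{equation}
N(D+L-XL)(\bar u,\bar u;0)=A(0),
\label{A0}
\end{equation}
and (\ref{R3}) results. For both $A(\theta)$ and $F(\theta)$ the exchange frequency vanishes,
so $\Phi_{q'}=0$, while $\Phi_q(\uu,\uu)$ does not depend on $\theta$. This gives (\ref{R4}).

It remains to reach the fixed point. Choose the routings above independently of $T$. If the
lines of a graph with fixed indices converge in $C^1$ as $T\to0$, so does the graph, locally
in the external variables, because it is a Riemann sum of a compactly supported integrand. The
sums over indices are dominated by series independent of $T$. By induction on the order,
$\Sigma$ converges locally in $C^1$, and $z$, $v$ and each $\chi_jG$ converge with it. Then
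$I$ and $D$ converge locally uniformly wherever their $p$ is positive.

For H\"older continuous $f$, $B_0[f]$ converges as well. Its pole part is given by
(\ref{pole}), and the sum of $H_0$ is a Riemann sum outside a neighborhood of $\rho=0$ which
is uniformly negligible by (\ref{small}). On a compact set, pointwise convergence and a uniform
H\"older bound imply convergence in every weaker H\"older norm. We may thus pass to the limit
in the successive bubbles of the ladder, and then in the angular integrals by (\ref{w}). So
$L(\bar u,\bar u';0)$ converges at all angles. It follows that $A(\theta)$ converges for
$\theta\ne0,\pi$, and by (\ref{A0}) also at $\theta=0$. Dominated convergence gives
convergence in $L^2$. Since $\mathcal E\to0$, $F$ converges in the same sense to
$F^*=A^*(1-A^*)^{-1}$.

The sum rule is now immediate. At $k=k'$ and $q=0$, Eq.~(\ref{cross}) gives
$A^s(0)+A^a(0)=0$ at every temperature. At $T>0$ the kernel $F(1+F)^{-1}$ is smooth and equals
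$\sum_lm_lF_l/(1+F_l)$ at $\theta=0$, so (\ref{R2}) yields the first equation of (\ref{R5}).
At $T=0$, the function $A^{s*}+A^{a*}$ is integrable, and by (\ref{R4}) it is
$O(|\theta|^\alpha)$ near $\theta=0$. For $d=2$ its Fourier series at $\theta=0$ converges to
zero by Dini's test. For $d=3$ the Abel means of its Legendre series are Poisson integrals,
which converge at a point of continuity. As $A_l^*=F_l^*/(1+F_l^*)$, this is the second
equation of (\ref{R5}).

We next show that for $d=2$ no exponent $\alpha>1/2$ is possible in (\ref{R2}). Take a nonzero
contact interaction, which acts in the singlet channel only. The first-order self-energy is a
constant and is cancelled by the chemical potential. Consider $F-A-A^2$ at order $\lambda^2$
and $\theta=0$. The ZS$'$ graph is independent of $q$ and drops out. The ZS graph cancels
against $A^2$ up to $o(\sqrt T)$, because for free propagators $R$ vanishes near the Fermi
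surface and the proof of (\ref{bubble}) works for every $a<1$. What is left is a nonzero
multiple of $\Pi(2\pi T)-\Pi(0)$, where
\[
\Pi(\nu)=\int_kC(\omega,\kk)\,C(\nu-\omega,2\uu-\kk)
\]
is the BCS bubble at total momentum $2K_F$. Its threshold singularity is known from the dilute
two-dimensional gas \cite{ER}.

Use $\xi_1=|\kk|-1$ and $\xi_2=|2\uu-\kk|-1$ as variables. With $e=\xi_1+\xi_2>0$, the measure
is $d^2k=e^{-1/2}[1+O(|\xi_1|+|\xi_2|)]\,d\xi_1d\xi_2$. After rescaling all variables by $T$,
the integrand of $T^{-1/2}[\Pi(2\pi T)-\Pi(0)]$ is dominated by a multiple of
$e^{-1/2}|i\omega-\xi_1|^{-1}|i\omega-\xi_2|^{-2}$. The integral of this function is
proportional to $|\omega|^{-3/2}$, which is summable. In the limit we may therefore drop the
cut-off and the correction to the measure. The frequency sum then gives
$[1-n_F(\xi_1)-n_F(\xi_2)]/(e-i\nu)$, and the numerator integrates to $e$ at fixed $e$. For
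$\nu=2\pi T$,
\begin{equation}
\Pi(\nu)-\Pi(0)=\frac{i\nu}{4\pi^2}\int_0^\infty\frac{de}{\sqrt e\,(e-i\nu)}+o(\sqrt T)
=-\frac{\sqrt{-i\nu}}{4\pi}+o(\sqrt T).
\end{equation}
The error in (\ref{R2}) is thus of exact order $\sqrt T$ in this example.

Equations (\ref{R1})--(\ref{R5}) and their proofs also hold for spinless fermions, with $X=1$
and a single set of Landau parameters. This is the case studied in Ref.~\cite{CS98}, and the
disagreement with that work is visible at second order. In its Eqs.~(21b) and (22) the ZS$'$
graph enters the flow with the weight
\begin{equation}
Y=\frac{\tanh(\beta_R+b)-\tanh(\beta_R-b)}{2b},\qquad\int_0^\infty Y\,d\beta_R=1,
\end{equation}
where $\beta_R=\Lambda/2T$ and $b$ is proportional to $\sin(\theta/2)/T$. The total weight is
independent of $b$, so the complete graph has no structure at $\theta\sim T$. In
Ref.~\cite{CS98}, however, a step function switches this graph off for
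$\Lambda<|\sin(\theta/2)|$. It removes none of the weight at $\theta=0$ and a finite fraction
for $|\theta|\gg T$. This truncation by itself produces a narrow-angle anomaly, which
(\ref{R4}) excludes at every order when all graphs are kept.

The full vertex can nevertheless vary on the angular scale $T/E_F$. Equation (\ref{R3}) shows
that at $q=0$ this requires a nonzero exchange frequency. For $|\omega'-\omega|=2\pi T$ and
legs on the Fermi surface, the term $X\Phi_{q'}$ describes a crossover in $v\theta/2\pi T$,
and it is determined entirely by the Landau parameters. At zero exchange frequency, where the
Landau function and the scattering amplitude are defined, this term vanishes. The fixed point
relation of Ref.~\cite{DC} then extends to $\theta=0$, and the amplitude sum rule holds at
every order for any admissible bare interaction, without fine tuning.

\end{document}
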